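\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Hv}{H^{\curlyvee}}
\newcommand{\tmu}{\mu^{\pitchfork}}

\begin{document}

\title[Vanishing homology via Stein manifolds]{Vanishing homology of projective hypersurfaces via Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

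\begin{abstract}
We give a short proof of the theorem of Siersma and Tib\u ar that the vanishing homology of a hypersurface in $\bP^{n+1}$ with singular locus of dimension at most one is concentrated in the levels $n+1$ and $n+2$. The proof rests on the Andreotti--Frankel theorem, Lefschetz duality and Ehresmann's theorem. It involves no local study of the singularities, and applies to singular loci of any dimension.
\end{abstract}

\maketitle

\section{Introduction and results}\label{s:intro}

Let $V=\{f=0\}\subset\bP^{n+1}$, $n\ge1$, be a reduced complex hypersurface of degree $d$, and let $s:=\dim\Sing V$. The groups $H_k(V,\bZ)$ agree with those of $\bP^n$ for $k<n$ by the Lefschetz Hyperplane Theorem, and for $k>n+s+1$ by a theorem of Kato \cite{Ka}. The levels in between were studied by Dimca \cite{Di} for $s=0$. To treat the case $s=1$, Siersma and Tib\u ar \cite{ST} compared $V$ with a nearby smooth hypersurface by means of the following groups.

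\begin{definition}
Let $h$ be a form of degree $d$ and $\Delta\subset\bC$ a disk centred at $0$, such that $V_t:=\{f+th=0\}$ is non-singular for every $t\in\Delta\m\{0\}$. (A general $h$ and a small $\Delta$ will do.) Put
\[ \bV_\Delta:=\{(x,t)\in\bP^{n+1}\times\Delta\mid x\in V_t\} \]
and fix $\e\in\Delta\m\{0\}$. The \emph{vanishing homology} of $V$ is
\[ \Hv_*(V):=H_*(\bV_\Delta,V_\e;\bZ). \]
\end{definition}

The concentration theorem \cite[Theorem 4.1]{ST} says that if $s\le1$, then $\Hv_j(V)=0$ for $j\ne n+1,n+2$. Its original proof assembles the local Milnor fibres and a cell model of the transversal local system in a Mayer--Vietoris sequence.

Maxim, P\u aunescu and Tib\u ar \cite[Theorem 1.2, Corollary 1.3]{MPT} found a second proof, valid for every $s$. They use the perversity of the shifted constant sheaf on a complete intersection and of its vanishing cycles, the absence of vanishing cycles along the axis of a general pencil \cite{PP}, and Artin's vanishing theorem for perverse sheaves. A computation of costalks then excludes torsion in $\Hv_n(V)$.

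\smallskip

Our Theorem \ref{t:main} is the same statement, for every $s$ and over $\bZ$. What is new is the proof, which needs no Milnor fibres, stratifications or sheaves, and no genericity of $h$. For the levels $j\le n$ we remove the axis of the pencil and cut $\Delta$ into its three cells. The pieces over the two cells of positive dimension have the homotopy type of Stein manifolds, and duality gives the vanishing. For the levels $j\ge n+s+2$ we remove a linear space of codimension $s+1$. The pencil is trivial near this space, and what remains of each fibre is covered by $s+1$ Stein manifolds.

Both steps have antecedents. Combining duality with the Stein property is how Andreotti and Frankel \cite{AF} proved the Lefschetz theorem, and the treatment of the axis follows the classical theory of pencils, see \cite{La}. The fact that the complement of the axis is affine is also the source of the lower bound in \cite{MPT}. Covering the complement of a smooth linear section by affine sets is a known way to obtain results of Kato's type, see \cite[Theorem 2.1]{GL} for \'etale cohomology. None of the results on singular hypersurfaces quoted above is used here.

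\smallskip

The proof is contained in \S\S\ref{s:stein}--\ref{s:proof}. In the supplementary \S\ref{s:betti} we recover the bound for the rank of $\Hv_{n+2}(V)$ from \cite[Theorem 6.1]{ST}. We do not reprove the exact formula for this group given there; Example \ref{ex:planes} shows that it needs a correction.

\section{Stein manifolds and duality}\label{s:stein}

Until the end of \S\ref{s:proof}, homology and cohomology have coefficients in an arbitrary abelian group $G$. Besides Ehresmann's fibration theorem we use three classical facts.

\smallskip

\noindent\textbf{Andreotti--Frankel theorem} (\cite{AF}, \cite[\S7]{Mi}). A Stein manifold of complex dimension $m$ has the homotopy type of a CW-complex of dimension at most $m$.

\smallskip

\noindent\textbf{Lefschetz duality} (\cite[\S70]{Mu}). If $(K,K')$ is a compact triangulable pair and $K\m K'$ is an orientable manifold without boundary of real dimension $m$, then $H_j(K,K')\simeq H^{m-j}(K\m K')$.

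\smallskip

\noindent\textbf{Triangulation} (\cite[\S9.2]{BCR}). A compact semi-algebraic pair can be triangulated. In particular the smaller set is a deformation retract of one of its neighbourhoods in the larger one.

\smallskip

Recall that a smooth affine variety $X$ is Stein, and so is $\{x\in X\mid |g(x)|<r\}$ for any regular function $g$ on $X$. The intersection of two Stein open subsets of a complex manifold is Stein.

\begin{lemma}\label{l:cover}
If a complex manifold $M$ of dimension $m$ is the union of $c\ge 1$ Stein open subsets, then $H_j(M)=0$ for $j\ge m+c$.
\end{lemma}

\begin{proof}
For $c=1$ this is the Andreotti--Frankel theorem. For $c>1$ write $M=M'\cup U$, where $U$ is Stein and both $M'$ and $M'\cap U$ are unions of $c-1$ Stein open sets. By induction, the outer terms of the exact sequence $H_j(M')\oplus H_j(U)\to H_j(M)\to H_{j-1}(M'\cap U)$ vanish.
\end{proof}

\section{The pencil along the axis and along a linear section}\label{s:pencil}

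We state the theorem and prepare its proof by two applications of Ehresmann's method.

\begin{theorem}\label{t:main}
Let $V\subset\bP^{n+1}$ be a reduced hypersurface and $s=\dim\Sing V$. Then $\Hv_j(V)=0$ unless $n+1\le j\le n+s+1$, and $\Hv_{n+s+1}(V)$ is free.

In particular, if $\dim\Sing V\le1$, the only possibly non-zero groups are $\Hv_{n+1}(V)$ and $\Hv_{n+2}(V)$.
\end{theorem}

\subsection{Notations}\label{ss:not}
Let $\pi:\bV_\Delta\to\Delta$ be the projection, let $\bV_{S}:=\pi^{-1}(S)$ for $S\subset\Delta$, and identify $V_t$ with $\pi^{-1}(t)$. Let $A:=\{f=h=0\}$ be the axis, so that $A\times\Delta\subset\bV_\Delta$.

Over $\Delta\m\{0\}$ the map $\pi$ is a proper submersion, hence a locally trivial fibration. Therefore $H_*(\bV_\Delta,V_\e)$ does not change if we move $\e$ or shrink $\Delta$. We take $\Delta=\{|t|\le r\}$ and $\e=r$. If $V$ is smooth, then $\pi$ is a trivial fibration and all the groups vanish, so we assume $s\ge0$.

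The map $H_*(V)\to H_*(\bV_\Delta)$ is onto. Indeed, a neighbourhood which deformation retracts to $V$ contains $\bV_{\Delta'}$ for some smaller disk $\Delta'$, and $\bV_{\Delta'}\subset\bV_\Delta$ is a homotopy equivalence.

Put $c:=s+1$. By Bertini's theorem, a general linear space
\[ L=\{\ell_1=\dots=\ell_c=0\}\subset\bP^{n+1} \]
of codimension $c$ avoids $\Sing V$ and is transversal to $V$. We shrink $\Delta$ so that $L$ is transversal to all the $V_t$, $t\in\Delta$, and put $Z:=\bV_\Delta\cap(L\times\Delta)$.

\subsection{Two trivialisations}

\begin{lemma}\label{l:axis}
The space $\bV_{\partial\Delta\m\{\e\}}\m(A\times\Delta)$ is homeomorphic to the product $(V_{-\e}\m A)\times(0,1)$.
\end{lemma}

\begin{proof}
Give the compact manifold $\bV_{\partial\Delta}$ the metric induced by a product metric on $\bP^{n+1}\times\partial\Delta$, and lift the rotation field of $\partial\Delta$ orthogonally to the fibres of $\pi$. The flow trivialises $\pi$ over the arc $\partial\Delta\m\{\e\}$. For $a\in A$, the circle $\{a\}\times\partial\Delta$ lies in $\bV_{\partial\Delta}$ and is orthogonal to the fibres, so it is an orbit. The trivialisation thus preserves the axis and its complement.
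\end{proof}

\begin{lemma}\label{l:slice}
For every $t\in\Delta$, including $t=0$, the inclusion induces an isomorphism $H_*(V_t,V_t\m L)\simeq H_*(\bV_\Delta,\bV_\Delta\m Z)$.
\end{lemma}

\begin{proof}
By the choice of $L$, the space $\bV_\Delta$ is a manifold near the compact submanifold $Z$, and both $\pi$ and $\pi|_Z$ are submersions there. Lift the two coordinate fields of $\Delta$ to fields defined near $Z$ and tangent to $Z$, and integrate along the rays of $\Delta$. This identifies, over $\Delta$, an open neighbourhood of $Z$ with $E\times\Delta$ and $Z$ with $(V\cap L)\times\Delta$, where $E$ is a neighbourhood of $V\cap L$ in $V$. The claim follows by excision.
\end{proof}

\section{The two vanishing ranges. Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The levels $j\le n$}\label{ss:low}
Consider the compact semi-algebraic sets
\[ K_0:=V_\e\cup(A\times\Delta)\ \subset\ K_1:=\bV_{\partial\Delta}\cup(A\times\Delta)\ \subset\ K_2:=\bV_\Delta . \]
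Contracting $\Delta$ to $\e$ gives a deformation retraction of $K_0$ to $V_\e$, hence $H_j(\bV_\Delta,V_\e)\simeq H_j(K_2,K_0)$.

If $(x,t)\in\bV_\Delta$ and $x\notin A$, then $h(x)\ne0$ and $t=-f(x)/h(x)$. So $K_2\m K_1$ is identified with the open subset $T:=\{|f/h|<r\}$ of the affine manifold $\bP^{n+1}\m\{h=0\}$, and $T$ is a Stein manifold of dimension $n+1$. By Lemma \ref{l:axis}, $K_1\m K_0$ is the product of an open interval with $V_{-\e}\m A=V_{-\e}\m\{h=0\}$, which is an affine manifold of dimension $n$. Lefschetz duality gives
\[ H_j(K_2,K_1)\simeq H^{2n+2-j}(T),\qquad H_j(K_1,K_0)\simeq H^{2n+1-j}(V_{-\e}\m A). \]
For $j\le n$ both groups vanish by the Andreotti--Frankel theorem. The exact sequence of the triple $(K_2,K_1,K_0)$ yields $H_j(\bV_\Delta,V_\e)=0$.

\subsection{The levels $j>n+c$}\label{ss:high}
Consider the following commutative diagram induced by inclusions. Its lower arrows are isomorphisms by Lemma \ref{l:slice}.
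\[
\begin{CD}
H_j(V_\e) @>{\alpha_j}>> H_j(\bV_\Delta) @<{\text{onto}}<< H_j(V)\\
@V{\beta_\e}VV @V{\beta}VV @V{\beta_0}VV\\
H_j(V_\e,V_\e\m L) @>{\simeq}>> H_j(\bV_\Delta,\bV_\Delta\m Z) @<{\simeq}<< H_j(V,V\m L)
\end{CD}
\]

\noindent(i) \emph{The map $\beta_\e$ is injective for $j=n+c$ and bijective for $j>n+c$.} Indeed, $V_\e\m L$ is the union of the $c$ affine manifolds $V_\e\m\{\ell_i=0\}$ of dimension $n$, so $H_j(V_\e\m L)=0$ for $j\ge n+c$ by Lemma \ref{l:cover}.

\smallskip

\noindent(ii) \emph{The map $\beta_0$ is injective for $j>n+c$.} Let $N$ be a neighbourhood of $V$ in $\bP^{n+1}$ which retracts to $V$, and put
\[ W:=\bigcup_{i=1}^{c}\ \{\ell_i\ne0,\ |f/\ell_i^{\,d}|<\delta\}\subset\bP^{n+1}. \]
The $\ell_i$ are bounded on the unit sphere of $\bC^{n+2}$, so $W\subset N$ for small $\delta>0$. The inclusion $V\m L\to V$ then factors as $V\m L\subset W\subset N\to V$. Since $W$ is a union of $c$ Stein open sets of dimension $n+1$, Lemma \ref{l:cover} gives $H_j(W)=0$ for $j>n+c$. Thus the map $H_j(V\m L)\to H_j(V)$, whose image is $\ker\beta_0$, is zero.

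\smallskip

Let $j>n+c$. By (ii) and the right square, $\beta$ is injective. By (i) and the left square, $\beta\circ\alpha_j$ is bijective and $\alpha_{j-1}$ is injective. Hence $\alpha_j$ is onto, and the exact sequence of the pair yields $H_j(\bV_\Delta,V_\e)=0$.

\subsection{Freeness}
Taking $G=\bZ$ in \S\ref{ss:low} and \S\ref{ss:high} proves the vanishing asserted in Theorem \ref{t:main}. Taking $G=\bZ/p$ and $j=n+s+2$, the universal coefficient theorem shows that $\Hv_{n+s+1}(V)$ has no $p$-torsion for any prime $p$. This group is finitely generated, hence free. \qed

\section{The top Betti number for a 1-dimensional singular locus}\label{s:betti}

Let now $s=1$, let $h$ be general, and use integer coefficients. Let $\Sigma_i$ be the irreducible curves in $\Sigma:=\Sing V$. Choose a finite set $Q$ whose points, together with the $\Sigma_i\m Q$ and $V\m\Sigma$, form a Whitney stratification of $V$, and put $\Sigma_i^*:=\Sigma_i\m(Q\cup A)$.

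We recall the standard local picture, see e.g.\ \cite{Si}. For $x\in\Sigma_i^*$ and a Milnor ball $B_x\subset\bV_\Delta$, the groups $M_x:=H_n(B_x,B_x\cap V_\e)$ form a local system $\cM_i$ on $\Sigma_i^*$. Its rank is the transversal Milnor number $\tmu_i$. For any hyperplane $H$ transversal to $\Sigma_i$ at $x$, the inclusion identifies $M_x$ with the Milnor lattice at $x$ of the pencil induced on $H$. We write $A_\gamma$ for the monodromy of $\cM_i$ along a loop $\gamma\subset\Sigma_i^*$.

\begin{proposition}\label{p:top}
The group $\Hv_{n+2}(V)$ embeds in $\bigoplus_iH^0(\Sigma_i^*,\cM_i)$. In particular
\[ \rank\Hv_{n+2}(V)\le\sum_i\ \min_{\gamma\subset\Sigma_i^*}\ \rank\ker(A_\gamma-I)\le\sum_i\tmu_i . \]
\end{proposition}

\begin{proof}
Call a hyperplane $H$ \emph{good} if it is transversal to the strata and avoids the finite set $A\cap\Sigma$. For such an $H$ and small $\Delta$, the slice $Y:=\bV_\Delta\cap(H\times\Delta)$ is smooth, lies in the smooth part of $\bV_\Delta$, and is transversal to $V_\e$. The critical points of $\pi|_Y$ are the finitely many points of $\Sigma\cap H$. The Thom isomorphism gives the exact sequence
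\[ H_{n+2}(\bV_\Delta\m Y,V_\e\m H)\to\Hv_{n+2}(V)\to H_n(Y,V_\e\cap H)=\bigoplus_{x\in\Sigma\cap H}M_x . \]
A Stein space, even a singular one, has no homology above its complex dimension \cite{Na}. Taking $\Delta$ open, $\bV_\Delta\m Y$ and $V_\e\m H$ are Stein of dimensions $n+1$ and $n$, so the first term vanishes. A class $w\in\Hv_{n+2}(V)$ is therefore determined by its components $w(x,H)\in M_x$.

If $H'$ is close to $H$, then by transversality a small isotopy of the pair $(\bV_\Delta,V_\e)$ moves $Y$ to the slice $Y'$ by $H'$, and it carries the image of $w$ in the first slice to its image in the second. Let $x'\in\Sigma\cap H'$ be the point near $x$. Since the transversal Milnor number is constant, $x'$ is the only critical point of $\pi|_{Y'}$ in $B_x$. The isotopy thus moves a cycle representing $w(x,H)$, inside $(B_x,B_x\cap V_\e)$, to one representing $w(x',H')$. In other words, $w(x,H)$ is locally constant in $(x,H)$.

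By Bertini's theorem, the good hyperplanes through a given $x\in\Sigma_i^*$ form a non-empty Zariski open subset of a projective space, which is connected. So $w(x,H)$ does not depend on $H$, and defines a section of $\cM_i$.
\end{proof}

The loops around the axis points matter in this bound. The transversal fibre over $x$ is given by $f=-\e h$, and $h$ turns once around $0$ when $x$ turns around a point of $A\cap\Sigma_i$. Such a loop therefore acts by the Milnor monodromy of the transversal singularity. In \cite{ST} it is taken to act trivially. This affects neither the concentration theorem nor the validity of the rank bound proved there, but it does affect the exact formula.

\begin{example}\label{ex:planes}
Let $V=\{x_0^3+x_1^3=0\}\subset\bP^3$ be three planes through a line. Then $\Sigma$ is this line, it has no special points, and $\tmu=4$. The formula of \cite[Theorem 6.1, Remark 6.2]{ST} would give $\Hv_4(V)\simeq\bZ^4$. However $H_3(V_\e)=0$ and $H_4(V)=\bZ^3$, and the class of $V_\e$ maps to the sum of the three planes. Hence $\Hv_4(V)\simeq\bZ^2$. The Milnor monodromy of $x_0^3+x_1^3$ has the eigenvalue $1$ with multiplicity $2$, so the first inequality of Proposition \ref{p:top} is an equality here.
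\end{example}

\end{document}
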